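\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conditions}[thm]{Conditions}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Toggles for modules and the PT-DT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jenne, Webb and Young that the box-counting vertices of Donaldson-Thomas and Pandharipande-Thomas theory, with three arbitrary legs, differ by MacMahon's function. Each vertex counts the submodules of a graded module. One lemma of linear algebra, which extends the toggle on a diagonal of a plane partition, shows how both counts change when a square is added to the third leg. This reduces the theorem to the skew Cauchy identity.
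\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Donaldson-Thomas (DT) theory and Pandharipande-Thomas (PT) theory are two ways of counting curves in a threefold. For a toric Calabi-Yau threefold, each leads to a generating function called a \emph{topological vertex}, which depends on three partitions, the \emph{legs}.

The DT vertex $V(\mu_1,\mu_2,\mu_3)$ enumerates plane partitions with prescribed asymptotics along the three axes (Section~\ref{sec:DTbox}). The PT vertex $W(\mu_1,\mu_2,\mu_3)$ enumerates configurations of boxes, some of which carry labels in $\mathbb{P}^1$ (Section~\ref{sec:PTbox}). We give a new proof of the following identity, conjectured by Pandharipande and Thomas \cite[Calabi-Yau case of Conjecture 4]{PT}.

\begin{thm}[Jenne-Webb-Young \cite{JWY}]
\label{thm:main}
For all partitions $\mu_1,\mu_2,\mu_3$,
\[
V(\mu_1,\mu_2,\mu_3)=M(q)\,W(\mu_1,\mu_2,\mu_3),
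\qquad\text{where}\quad M(q)=\prod_{i\ge1}(1-q^i)^{-i}.
\]
\end{thm}

The proof in \cite{JWY} translates labelled box configurations into tripartite double-dimer configurations, applies the condensation identities of Kuo \cite{Kuo} and Jenne \cite{Jenne}, and matches the two resulting recurrences by a long computation of weights. There is also a geometric route, through the wall-crossing methods of Toda \cite{Toda}, Bridgeland \cite{Bridgeland} and Stoppa-Thomas \cite{ST}. In particular, the punctual identity stated in the introduction of \cite{ST} gives Theorem~\ref{thm:main} after torus localization; it is proved in Joyce's motivic Hall algebra of stacks of sheaves. Kuhn, Liu and Thimm \cite{KLT} prove a K-theoretic vertex correspondence, again by wall-crossing. The work closest to ours is that of Godar and Young \cite{GY}, who treat one and two legs bijectively, using local moves called \emph{toggles}, and leave the three-leg case of that approach open. It is with three legs that the labels appear.

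Our method is to toggle subspaces instead of boxes. Cut $\Z^3$ into the diagonal slices $w_1-w_2=k$ and give the boxes in slice $k$ the weight $q_k$. This refines the two vertices to series $\bV_\mu$ and $\bW_\mu$, each of which counts the submodules of a $\C[x_1,x_2,x_3]$-module. If all slices but one of a submodule are fixed, the choices for the remaining slice are the invariant subspaces of the single operator $x_3$, and they can be counted from its Jordan form. The labels need no separate treatment. When $\mu^+$ is obtained from $\mu$ by adding a square on diagonal $k$ of $\mu_3$, we obtain the \emph{toggle recurrences}
\begin{equation}
\label{eqn:recurrences}
(1-q_k)\bV_{\mu}\doteq\sigma_k\bV_{\mu^+},
\qquad
(1-q_k)\bW_{\mu^+}\doteq\sigma_k\bW_{\mu}.
\end{equation}
Here $\sigma_k$ is the substitution $q_k\mapsto q_k^{-1}$, $q_{k\pm1}\mapsto q_kq_{k\pm1}$, and $\doteq$ means equality up to a Laurent monomial factor. These monomials never have to be computed.

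It follows from \eqref{eqn:recurrences}, by induction on $|\mu_3|$, that $V/W$ depends only on $\mu_3$. The base case $\mu_3=\emptyset$ is the skew Cauchy identity. By cyclic symmetry, $V/W$ then depends on none of the legs. Apart from that identity and linear algebra, we use only two standard properties of the Euler characteristic, recalled in Section~\ref{sec:definitions}.

Several of the ideas are borrowed. Diagonal slicing is due to Okounkov and Reshetikhin \cite{OR}. Our two-leg computation follows \cite{ORV,GY}, and the first recurrence in \eqref{eqn:recurrences} is a form of the vertex operator commutation used there. Toggles go back to Bender-Knuth \cite{BK} and Pak \cite{Pak}, and are related to Jordan forms and quiver representations in \cite{GPT}. The PT module is from \cite{PT}. The device of fixing a submodule away from one vertex of a quiver is that of Derksen, Weyman and Zelevinsky \cite{DWZ}, in their proof of the mutation rule for $F$-polynomials. A version of the correspondence with slices coloured modulo $n$ is due to Lin \cite{Lin}. What we add is the toggle identity for modules in Section~\ref{sec:toggles}, and the observation that it applies to the three-leg PT module. Sections~\ref{sec:DT} and~\ref{sec:PT} derive \eqref{eqn:recurrences} from it, and Section~\ref{sec:induction} carries out the induction.

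\section{Definitions}
\label{sec:definitions}

We identify a partition with its Young diagram, a finite order ideal of $\Z_{\ge0}^2$. Elements of $\Z^3$ are called \emph{cells}, and $e_1,e_2,e_3$ are the unit vectors. For a triple $\mu=(\mu_1,\mu_2,\mu_3)$ we use the notation of \cite{PT,JWY}:
\[
\Cyl_i=\{w\in\Z^3 : (w_{i+1},w_{i+2})\in\mu_i\},
\qquad
\Cyl_i^-=\{w\in\Cyl_i : w_i<0\},
\]
with indices modulo $3$. Let $\I^-$ be the union of the $\Cyl_i^-$. Let $\II$ and $\III$ be the finite sets of cells that lie in exactly two and exactly three cylinders, and put $\II_{\bar i}=\II\setminus\Cyl_i$.

\emph{Slice $k$} is the set of cells with $w_1-w_2=k$. Each slice meets $\Cyl_1\cup\Cyl_2$ in a finite set.

Whenever $\mu^+$ appears, $(a,b)\notin\mu_3$ is a square such that $\mu_3^+=\mu_3\cup\{(a,b)\}$ is a partition, and
\[
\mu^+=(\mu_1,\mu_2,\mu_3^+),\qquad k=a-b.
\]
In the product order on $\Z^2_{\ge0}$, every square smaller than $(a,b)$ lies in $\mu_3$, and every square larger than $(a,b)$ lies outside $\mu_3^+$.

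Let $R=\C[x_1,x_2,x_3]$, with $\deg x_i=e_i$. A \emph{module} is a $\Z^3$-graded $R$-module $X=\bigoplus_w X_w$ with every $X_w$ finite-dimensional. All submodules are graded. Write $X^k$ for the sum of the $X_w$ over slice $k$, so that $x_1$, $x_2$, $x_3$ map $X^k$ to $X^{k+1}$, $X^{k-1}$, $X^k$, respectively.

Call $X$ \emph{admissible} if its socle, the subspace killed by all three $x_i$, is finite-dimensional. In an $n$-dimensional submodule, any nonzero homogeneous element is carried to a nonzero element of the socle by a monomial of total degree less than $n$. Hence the $n$-dimensional submodules of an admissible module are all supported on one finite set of cells. They form a projective variety, closed in a finite union of products of Grassmannians of the $X_w$.

\begin{defn}
For admissible $X$ and a finitely supported sequence $d=(d_j)_{j\in\Z}$, let $\Gr_d(X)$ be the variety of submodules $N$ with $\dim N^j=d_j$ for all $j$. Set
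\[
Z_X=\sum_d\chi(\Gr_d(X))\prod_{j\in\Z}q_j^{d_j},
\]
where $\chi$ is the topological Euler characteristic.
\end{defn}

The series $Z_X$ has constant term $1$ and finitely many terms of each total degree. We will use the following facts about complex projective varieties.
\begin{enumerate}
\item[(E1)] For a morphism $f:G\to G'$, the function $p\mapsto\chi(f^{-1}(p))$ is constructible, and $\chi(G)$ is its integral with respect to $\chi$ \cite{MacPherson}. Thus, if finitely many varieties map to $G'$, a linear relation among their Euler characteristics holds provided that it holds for their fibres over each point.
\item[(E2)] If a torus $T$ acts algebraically on $G$, then $\chi(G)=\chi(G^T)$ \cite{BB}.
\end{enumerate}

Finally, let $\Lambda_k$ be the ring of formal power series in the $q_j$, $j\ne k$, with coefficients in $\Z[q_k^{\pm1}]$. The substitution
\[
\sigma_k:\quad q_k\mapsto q_k^{-1},\qquad q_{k\pm1}\mapsto q_kq_{k\pm1},\qquad q_j\mapsto q_j\quad(|j-k|>1)
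\]
is a ring automorphism of $\Lambda_k$ with $\sigma_k^2=1$. We write $F\doteq G$ if $F$ is a Laurent monomial times $G$. If $F$ and $G$ are power series with constant term $1$, then $F\doteq G$ implies $F=G$.

\section{Toggles}
\label{sec:toggles}

A \emph{string} of length $\ell\in\{1,2,\ldots,\infty\}$ is a $\Z^3$-graded $\C[x_3]$-module with a homogeneous basis $h_1,h_2,\ldots$ of $\ell$ elements such that $x_3h_1=0$ and $x_3h_{n+1}=h_n$. By the graded Jordan normal form, every finite-dimensional graded $\C[x_3]$-module is a direct sum of strings.

\begin{lemma}
\label{lem:strings}
Let $H$ be a direct sum of strings of lengths $\ell_1,\ldots,\ell_r$. The Euler characteristic of the variety of $n$-dimensional graded $\C[x_3]$-submodules of $H$ is the coefficient of $t^n$ in $\prod_i(1+t+\cdots+t^{\ell_i})$, where an infinite string contributes $(1-t)^{-1}$.
\end{lemma}

\begin{proof}
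Let $(\C^*)^r$ scale the strings independently. The fixed submodules are the direct sums of submodules of the strings, and a string has exactly one submodule of each finite dimension up to its length. Apply (E2).
\end{proof}

For a module $X$ and an integer $k$, consider the complex
\begin{equation}
\label{eqn:complex}
X^k\xrightarrow{\ \phi\ }X^{k-1}\oplus X^{k+1}\xrightarrow{\ \psi\ }X^k,
\qquad
\phi(h)=(x_2h,x_1h),\quad \psi(m,n)=x_1m-x_2n.
\end{equation}
It is the direct sum, over the cells $p$ of slice $k$, of the complexes
\[
X_p\longrightarrow X_{p+e_2}\oplus X_{p+e_1}\longrightarrow X_{p+e_1+e_2}.
\]

\begin{lemma}[Toggle identity]
\label{lem:toggle}
Let $D$ be a submodule of $X$, with $X$ and $X/D$ admissible. Suppose that
\begin{enumerate}
\item[(T1)] $D$ is an infinite string, contained in $\ker\phi$ with finite codimension $c$;
\item[(T2)] $\ker\psi=\im\phi$.
\end{enumerate}
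Then $Z_{X/D}\in\Lambda_k$, and
\[
(1-q_k)Z_X=q_k^{c}\,\sigma_k Z_{X/D}.
\]
\end{lemma}

\begin{proof}
Fix $d_j$ for $j\ne k$, and put $e=c+d_{k-1}+d_{k+1}$. Let $G_n$ and $\overline G_n$ be the varieties $\Gr_d(X)$ and $\Gr_d(X/D)$ with $d_k=n$; they are empty for $n<0$. Both assertions follow from
\begin{equation}
\label{eqn:coefficients}
\chi(G_n)-\chi(G_{n-1})=\chi(\overline G_{e-n})\qquad(n\in\Z).
\end{equation}
The modules $X$ and $X/D$ agree outside slice $k$. Forgetting that slice therefore maps the three varieties in \eqref{eqn:coefficients} to a common projective variety. By (E1), it is enough to prove \eqref{eqn:coefficients} for the fibres over a family $(N^j)_{j\ne k}$ that comes from a submodule of $X$ or of $X/D$.

Put
\[
U=N^{k-1}\oplus N^{k+1},\qquad A=\psi(U),\qquad B=\phi^{-1}(U).
\]
The extensions of the family to a submodule of $X$ are the graded $\C[x_3]$-modules between $A$ and $B$. Its extensions to a submodule of $X/D$ correspond to those between $A+D$ and $B$. In particular $A+D\subseteq B$. By rank-nullity,
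\[
\dim A=\dim U-\dim(U\cap\ker\psi),\qquad \dim B/D=c+\dim(U\cap\im\phi),
\]
so (T2) gives
\begin{equation}
\label{eqn:dimension}
\dim A+\dim B/D=e.
\end{equation}

Decompose the finite-dimensional $\C[x_3]$-module $H=B/(A+D)$ into strings, and let $P(t)$ be its polynomial from Lemma~\ref{lem:strings}. The kernel $D'\cong D/(A\cap D)$ of $B/A\to H$ is an infinite string, because $A$ is finite-dimensional. Lift the generator of a string of length $\ell$ in $H$ to a homogeneous element $h\in B/A$. Then $x_3^\ell h\in D'$. Since $x_3$ is surjective on $D'$, we can change $h$ by an element of $D'$ of the same degree so that $x_3^\ell h=0$. Doing this for every string shows that $B/A\cong H\oplus D'$.

Let $f(t)$ and $\bar f(t)$ be the series whose coefficients of $t^n$ are the Euler characteristics of the fibres of $G_n$ and $\overline G_n$. By Lemma~\ref{lem:strings},
\[
f(t)=t^{\dim A}\,\frac{P(t)}{1-t},
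\qquad
\bar f(t)=t^{\dim B/D-\dim H}P(t)=t^{\dim B/D}P(t^{-1}).
\]
The last equality holds because each factor of $P$ is palindromic. Now \eqref{eqn:dimension} gives $(1-t)f(t)=t^e\bar f(t^{-1})$, which is \eqref{eqn:coefficients} for the fibres.
\end{proof}

\begin{remark}
For a plane partition, the strings are the intervals in which the entries of one diagonal can vary when the neighbouring diagonals are fixed. The usual toggle reverses the finite intervals and removes the entry whose interval is infinite. Equation~\eqref{eqn:dimension} takes the place of the identity $\min(r,s)+\max(r,s)=r+s$.
\end{remark}

\section{DT}
\label{sec:DT}

\subsection{DT box configurations}
\label{sec:DTbox}

Let
\[
S=\Z_{\ge0}^3\setminus(\Cyl_1\cup\Cyl_2\cup\Cyl_3).
\]
This set is closed under adding any $e_i$. A \emph{plane partition asymptotic to $\mu$} is an order ideal $\pi$ of $\Z_{\ge0}^3$ that contains $\Z_{\ge0}^3\setminus S$ and meets $S$ in a finite set. The DT vertex is the sum over these:
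\[
V(\mu_1,\mu_2,\mu_3)=q^{-|\II|-2|\III|}\sum_\pi q^{|\pi\cap S|}.
\]

\subsection{DT theory and submodules}

Let $Y(\mu)$ have a basis $y_w$, $w\in S$, and put $y_w=0$ for $w\notin S$. We make it a module by setting
\[
\deg y_w=(-w_2,-w_1,-w_3),\qquad
x_1y_w=y_{w-e_2},\quad x_2y_w=y_{w-e_1},\quad x_3y_w=y_{w-e_3}.
\]
The first two coordinates are exchanged so that $w$ and $\deg y_w$ lie in the same slice. The socle is spanned by the $y_w$ with $w$ minimal in $S$. There are finitely many of these, so $Y(\mu)$ is admissible. Its finite-dimensional submodules are exactly the spans of $\{y_w : w\in\pi\cap S\}$, for $\pi$ as above. Hence $\bV_\mu:=Z_{Y(\mu)}$ satisfies
\begin{equation}
\label{eqn:V}
V(\mu_1,\mu_2,\mu_3)=q^{-|\II|-2|\III|}\,\bV_\mu\big|_{q_j=q}.
\end{equation}

\subsection{The toggle recurrence in DT theory}

\begin{lemma}
\label{lem:DT}
We have $\bV_{\mu^+}\in\Lambda_k$ and $(1-q_k)\bV_\mu\doteq\sigma_k\bV_{\mu^+}$.
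\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:toggle} to $X=Y(\mu)$, with $D$ the span of the $y_{(a,b,l)}$, $l\in\Z$. This is an infinite string killed by $x_1$ and $x_2$, and $X/D=Y(\mu^+)$.

(T1) The kernel of $\phi$ is spanned by basis vectors. Suppose that $y_w$ lies in it but not in $D$. Then $w=(a+r,b+r,l)\in S$ with $r\ge1$, and $w-e_1\notin S$. The cell $w-e_1$ is in $\Z_{\ge0}^3$ and outside $\Cyl_3$, so it is one of the finitely many cells of $\Cyl_1\cup\Cyl_2$ in slice $k-1$.

(T2) The complex \eqref{eqn:complex} is the direct sum, over $p$ in slice $k$, of
\[
\C y_{p+e_1+e_2}\longrightarrow \C y_{p+e_2}\oplus\C y_{p+e_1}\longrightarrow\C y_p .
\]
The first map is onto unless both $p+e_1$ and $p+e_2$ lie in $S$. Suppose that they do. Then $p\in\Z_{\ge0}^3$, and for $i=1,2$ we have $p\notin\Cyl_i$ because $p+e_i\notin\Cyl_i$. If $p$ were in $\Cyl_3$, then $(p_1,p_2)=(a-r,b-r)$ with $r\ge1$, and $p+e_1$ would be in $\Cyl_3$ too. So $p\in S$, and the summand is a short exact sequence $\C\to\C^2\to\C$.
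\end{proof}

\section{PT}
\label{sec:PT}

This section runs parallel to Section~\ref{sec:DT}, with the roles of $\mu$ and $\mu^+$ exchanged.

\subsection{Labelled PT box configurations}
\label{sec:PTbox}

Let $L$ be the plane spanned by vectors $\mathbf 1,\mathbf 2,\mathbf 3$ subject to $\mathbf 1+\mathbf 2+\mathbf 3=0$. The \emph{back neighbours} of a cell $w$ are the three cells $w-e_j$.

Following \cite[Section 2.5]{PT}, a \emph{labelled box configuration} is a finite subset of $\I^-\cup\II\cup\III$, whose elements are called \emph{boxes}, in which each box in $\III$ is either unlabelled or labelled by a line in $L$, subject to the rules below. In the third rule, a box in $\Cyl_i^-$ \emph{induces} the line $\C\mathbf i$, a labelled box induces its label, and an unlabelled box in $\III$ induces $L$.

\begin{conditions}
\label{cond:stacking}
\leavevmode
\begin{enumerate}
\item A cell of $\I^-$ is a box if one of its back neighbours is.
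\item A cell of $\II_{\bar i}$ is a box if one of its back neighbours is a box that does not carry the label $\C\mathbf i$.
\item Let $w\in\III$, and let $K\subseteq L$ be the sum of the subspaces induced by the boxes among its back neighbours. If $K$ is a line, then $w$ is a box, either unlabelled or labelled by $K$. If $K=L$, then $w$ is an unlabelled box.
\end{enumerate}
\end{conditions}

The size $|\pi|$ of a configuration is its number of boxes, with the unlabelled boxes in $\III$ counted twice. The PT vertex is
\[
W(\mu_1,\mu_2,\mu_3)=q^{-|\II|-2|\III|}\sum_\pi\chi(\pi)\,q^{|\pi|}.
\]
Here configurations that differ only in the values of their labels give a single term, and $\chi(\pi)$ is the Euler characteristic of the variety of allowed values.

\subsection{PT theory and submodules}

Let
\[
M_3=\C[x_1,x_2,x_3^{\pm1}]\big/\bigl(x_1^ux_2^v : (u,v)\in\Z_{\ge0}^2\setminus\mu_3\bigr),
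\]
and define $M_1$ and $M_2$ cyclically, so that $M_i$ has a basis of monomials indexed by $\Cyl_i$. Put
\[
Q(\mu)=(M_1\oplus M_2\oplus M_3)/R\varepsilon,\qquad \varepsilon=(1,1,1).
\]
The next lemma is due to Pandharipande and Thomas \cite[Section 2.5]{PT}; we include the verification.

\begin{lemma}
The module $Q(\mu)$ is admissible, and $\bW_\mu:=Z_{Q(\mu)}$ satisfies
\begin{equation}
\label{eqn:W}
W(\mu_1,\mu_2,\mu_3)=q^{-|\II|-2|\III|}\,\bW_\mu\big|_{q_j=q}.
\end{equation}
\end{lemma}

\begin{proof}
Write $Q=Q(\mu)$, and in each degree write $\mathbf i$ for the monomial of $M_i$. Then $Q_w$ is $\C\mathbf i$ for $w\in\Cyl_i^-$, is $L/\C\mathbf i$ for $w\in\II_{\bar i}$, is $L$ for $w\in\III$, and is zero otherwise. The variable $x_i$ is injective on $Q_w$ when $w_i\le-2$. Only finitely many cells of the support have no such coordinate, so $Q$ is admissible.

A finite-dimensional graded subspace $N\subseteq Q$ is the same thing as a finite set of boxes with labels: $w$ is a box when $N_w\ne0$, and a box in $\III$ is labelled by $N_w$ when $N_w$ is a line. Its size is $\dim N$.

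Now let $v=w-e_j$, with $Q_v$ and $Q_w$ nonzero, and consider $x_j:Q_v\to Q_w$. If $v\in\Cyl_i^-$, then $w\in\Cyl_i$, and the map sends $\mathbf i$ to the nonzero vector $\mathbf i$. Otherwise $v\in\Z^3_{\ge0}$, so $v$ lies in every cylinder that contains $w$. The map is then the identity of $L$, the identity of $L/\C\mathbf i$, or the projection $L\to L/\C\mathbf i$. Thus Conditions~\ref{cond:stacking} say exactly that $x_jN_{w-e_j}\subseteq N_w$ for all $j$ and $w$, that is, that $N$ is a submodule. Grouping submodules by the dimensions of the $N_w$ gives \eqref{eqn:W}.
\end{proof}

\subsection{The toggle recurrence in PT theory}

\begin{lemma}
\label{lem:PT}
We have $\bW_{\mu}\in\Lambda_k$ and $(1-q_k)\bW_{\mu^+}\doteq\sigma_k\bW_{\mu}$.
\end{lemma}

\begin{proof}
In this proof, the cylinders and the $M_i$ are those of $\mu^+$. We apply Lemma~\ref{lem:toggle} to $X=Q(\mu^+)$, with $D$ spanned by the classes of the monomials $x_1^ax_2^bx_3^l\in M_3$, $l\in\Z$. These classes are killed by $x_1$ and $x_2$. They are nonzero for $l<0$ and zero for large $l$. So $D$ is an infinite string, and $X/D=Q(\mu)$.

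(T1) Apart from finitely many cells of $\Cyl_1\cup\Cyl_2$, the support of $X^k$ consists of cells $w=(a-r,b-r,l)\in\Cyl_3^-$ with $r\ge0$. If $r=0$, then $X_w\subseteq D$. If $r\ge1$, then $w+e_1\in\Cyl_3^-$, so $x_1$ is injective on $X_w$.

(T2) Fix $p$ in slice $k$. Let $m,n\in M_1\oplus M_2\oplus M_3$ have degrees $p+e_2$ and $p+e_1$, and suppose that $x_1m-x_2n=f\varepsilon$ for a homogeneous $f\in R$. Since $\mu_3^+\ne\emptyset$, we have $M_3/(x_1,x_2)M_3=\C[x_3^{\pm1}]$. The third component of the equation therefore shows that $f=x_1g-x_2g'$ with $g,g'\in R$ of degrees $p+e_2$ and $p+e_1$. Replacing $m$ and $n$ by $m-g\varepsilon$ and $n-g'\varepsilon$, which have the same classes in $X$, we may assume that $x_1m=x_2n$.

It remains to solve $(m,n)=(x_2h,x_1h)$ in each $M_i$ separately. In $M_1$ take $h=x_1^{-1}n$, and in $M_2$ take $h=x_2^{-1}m$. For $M_3$ there are two cases. If $p_1\ge a$, then $p+e_1$ and $p+e_2$ lie outside $\Cyl_3$, so $m=n=0$. If $p_1<a$, then the four degrees involved all satisfy $(w_1,w_2)\le(a,b)$. In such degrees $M_3$ coincides with the ring $\C[x_1,x_2,x_3^{\pm1}]$, where $x_1m=x_2n$ forces $x_2$ to divide $m$. Take $h=m/x_2$.
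\end{proof}

\subsection{Example}

Let $\mu=((1),(1),\emptyset)$ and $\mu^+=((1),(1),(1))$, so that $k=0$. The nonempty rows of boxes along the three negative axes have generating functions
\[
F_1=q_{-1}+q_{-1}q_{-2}+\cdots,\qquad F_2=q_1+q_1q_2+\cdots,\qquad F_3=\frac{q_0}{1-q_0}.
\]
Sorting configurations by what they have at the origin gives
\begin{align*}
\bW_\mu&=1+q_0(1+F_1)(1+F_2),\\
\bW_{\mu^+}&=1+q_0(2+F_1+F_2+F_3)+q_0^2(1+F_1)(1+F_2)(1+F_3),
\end{align*}
where $2=\chi(\mathbb P^1)$ accounts for a single box with a free label. In agreement with Lemma~\ref{lem:PT},
\[
(1-q_0)\bW_{\mu^+}=q_0+(1+q_0F_1)(1+q_0F_2)=q_0\,\sigma_0\bW_\mu .
\]

\section{Induction}
\label{sec:induction}

\subsection{Weights in the two-leg case}

We now list the parts of a partition as $\tau_0\ge\tau_1\ge\cdots$, and write $\tau\succ\eta$ if $\tau_0\ge\eta_0\ge\tau_1\ge\eta_1\ge\cdots$. The skew Schur function $s_{\tau/\eta}(u_0,u_1,\ldots)$ is the sum of $\prod_{n\ge0}u_n^{|\eta^{n+1}|-|\eta^n|}$ over the chains $\eta=\eta^0\prec\eta^1\prec\cdots$ that are eventually equal to $\tau$. Since it is symmetric in the $u_n$, it is also the sum of $\prod_{n\ge0}u_n^{|\tau^n|-|\tau^{n+1}|}$ over the chains $\tau=\tau^0\succ\tau^1\succ\cdots$ that are eventually equal to $\eta$. The skew Cauchy identity \cite[Section I.5, Example 26]{Macdonald} states that
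\begin{equation}
\label{eqn:cauchy}
\sum_\tau s_{\tau/\alpha}(u)\,s_{\tau/\beta}(v)
=\prod_{m,n\ge0}\frac1{1-u_mv_n}\;\sum_\eta s_{\beta/\eta}(u)\,s_{\alpha/\eta}(v).
\end{equation}
We substitute
\[
u_n=q_0q_1\cdots q_n,\qquad v_n=q_{-1}q_{-2}\cdots q_{-n}.
\]
This is legitimate even though $v_0=1$, because in every monomial of \eqref{eqn:cauchy} the degree in $v$ minus the degree in $u$ is $|\alpha|-|\beta|$.

\begin{lemma}
\label{lem:twoleg}
If $\mu_3=\emptyset$, then $\bV_\mu=\bW_\mu\prod_{m,n\ge0}(1-u_mv_n)^{-1}$.
\end{lemma}

\begin{proof}
For $i,j\ge0$, let $\alpha_j$ and $\beta_i$ be the numbers of cells of $\Cyl_1$ and $\Cyl_2$, respectively, above $(i,j)$. Then $\alpha$ and $\beta$ are partitions.

A plane partition asymptotic to $\mu$ is given by its height function: a weakly decreasing function $\Z_{\ge0}^2\to\Z_{\ge0}$ that equals $\max(\alpha_j,\beta_i)$ at all but finitely many $(i,j)$. Its values on the diagonal $i-j=r$ form a partition $\tau^r$. This identifies the plane partitions with the sequences
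\[
\cdots\prec\tau^{-1}\prec\tau^0\succ\tau^1\succ\cdots,
\qquad \tau^r=\alpha\ \text{ and }\ \tau^{-r}=\beta\ \text{ for } r\gg0.
\]
Up to a monomial that depends only on $\mu$, the weight of such a sequence in $\bV_\mu$ is
\[
\prod_{r\ge0}q_r^{|\tau^r|-|\alpha|}\prod_{r<0}q_r^{|\tau^r|-|\beta|}
=\prod_{n\ge0}u_n^{|\tau^n|-|\tau^{n+1}|}\,v_n^{|\tau^{-n}|-|\tau^{-n-1}|}.
\]
Hence $\bV_\mu\doteq\sum_\tau s_{\tau/\alpha}(u)s_{\tau/\beta}(v)$.

On the PT side there are no labels, since $\III$ is empty. The set $\I^-\cup\II$ lies above the region $\Omega=\{(i,j)\in\Z^2 : i\ge0\text{ or }j\ge0\}$. Its height function is $\min(\alpha_j,\beta_i)$, where parts with a negative index are read as $\infty$. By passing to complements in $\I^-\cup\II$, we identify box configurations with the weakly decreasing functions $\Omega\to\Z_{\ge0}$ that equal $\min(\alpha_j,\beta_i)$ at all but finitely many $(i,j)$. Read along diagonals, these are the sequences
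\[
\cdots\succ\eta^{-1}\succ\eta^0\prec\eta^1\prec\cdots,
\qquad \eta^r=\beta\ \text{ and }\ \eta^{-r}=\alpha\ \text{ for } r\gg0.
\]
Up to a monomial that depends only on $\mu$, the weight in $\bW_\mu$ is
\[
\prod_{r\ge0}q_r^{|\beta|-|\eta^r|}\prod_{r<0}q_r^{|\alpha|-|\eta^r|}
=\prod_{n\ge0}u_n^{|\eta^{n+1}|-|\eta^n|}\,v_n^{|\eta^{-n-1}|-|\eta^{-n}|}.
\]
Hence $\bW_\mu\doteq\sum_\eta s_{\beta/\eta}(u)s_{\alpha/\eta}(v)$.

By \eqref{eqn:cauchy}, the two sides of the lemma agree up to a monomial. Both have constant term $1$, so they are equal.
\end{proof}

\subsection{Adding the third leg}

\begin{lemma}
\label{lem:ratio}
If two triples $\lambda$ and $\mu$ have the same third partition, then $\bV_\mu\bW_\lambda=\bV_\lambda\bW_\mu$.
\end{lemma}

\begin{proof}
We use induction on $|\mu_3|$. The case $\mu_3=\emptyset$ follows from Lemma~\ref{lem:twoleg}. Suppose that the identity holds for $\lambda$ and $\mu$, and add the same square to the third partition of each. By Lemmas~\ref{lem:DT} and~\ref{lem:PT}, the series $(1-q_k)\bV_\mu$ and $\bW_\lambda$ lie in $\Lambda_k$, and
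\[
\sigma_k\bigl((1-q_k)\bV_\mu\bW_\lambda\bigr)
=\sigma_k\bigl((1-q_k)\bV_\mu\bigr)\cdot\sigma_k\bW_\lambda
\doteq(1-q_k)\bV_{\mu^+}\bW_{\lambda^+}.
\]
By the inductive hypothesis, the left side is unchanged when $\lambda$ and $\mu$ are exchanged. Hence $\bV_{\mu^+}\bW_{\lambda^+}\doteq\bV_{\lambda^+}\bW_{\mu^+}$. Both products have constant term $1$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=V/W$. By \eqref{eqn:V} and \eqref{eqn:W}, $\rho(\mu_1,\mu_2,\mu_3)$ is the value of $\bV_\mu/\bW_\mu$ at $q_j=q$. A cyclic permutation of the coordinates shows that $V$ and $W$, and therefore $\rho$, are invariant under cyclic permutations of the legs. Using Lemma~\ref{lem:ratio}, then this symmetry, and then Lemma~\ref{lem:twoleg}, we obtain
\[
\rho(\mu_1,\mu_2,\mu_3)=\rho(\emptyset,\emptyset,\mu_3)=\rho(\mu_3,\emptyset,\emptyset)
=\prod_{m,n\ge0}\frac{1}{1-q^{m+n+1}}=M(q).\qedhere
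\]
\end{proof}

\end{document}
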